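\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}{Problem}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\Xb{\overline{X}}
\def\Xo{X^\circ}
\def\abs{\mathcal{A}}
\def\pol{\mathcal{P}}
\def\QQ{\mathcal{Q}}

\begin{document}

\begin{center}
{\LARGE\bf Algebraic figures of equilibrium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
A homogeneous self-gravitating liquid can rotate rigidly in the shape of an
ellipsoid. We prove that it cannot do so in any shape bounded by a nonsingular
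algebraic surface of degree $d\geq 3$ in general position at infinity. The
same holds in the presence of surface tension or of any rational external
potential. The difficulty is that the equilibrium condition constrains the
Newtonian potential only on the surface itself, where the usual irreducibility
theorems for monodromy are unavailable. We replace them by an argument
combining Hodge theory with the positivity of Newtonian energy. This reduces
the problem to the study of one degenerating family of isotropic cones.

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded open set with smooth boundary $S$, and let
\begin{equation}\label{eq:V}
V(a)=\int_\Omega\frac{dx}{|x-a|}
\end{equation}
be its Newtonian potential. A homogeneous liquid filling $\Omega$ and rotating
with angular velocity $w$ is a {\em figure of equilibrium} if, in suitable units,
\begin{equation}\label{eq:fig}
V(a)+\tfrac12 w^2(a_1^2+a_2^2)\quad\text{is constant on each component of }S.
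\end{equation}
Maclaurin and Jacobi found ellipsoidal solutions. The work of Poincar\'e,
Lyapunov and Lichtenstein produced many others, including pear-shaped and
ring-shaped ones, by perturbation \cite{Po,Li,Ch}. None of these is known in
closed form. This raises the question of whether an algebraic surface of
degree greater than two can bound a figure of equilibrium.

Converses to the classical theorems on ellipsoids usually assume something
about $V$ on an open subset of $\R^3$. Dive \cite{Di} and Nikliborc \cite{Ni}
characterize ellipsoids by the property that $V$ is quadratic in $\Omega$.
Following Arnold's work on hyperbolic layers \cite{Ar}, Vassiliev and Ebeling
\cite{Va} use Picard--Lefschetz theory to decide when the attraction of a generic
hyperbolic layer is algebraic in a complementary domain. Theirs is the closest
earlier work, and we take from it the description of a potential as a period that
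ramifies when the isotropic cone with vertex $a$ touches the complexified
surface. Vanishing cycles are applied in a similar way to volume functions in
\cite{Va2,Sh}.

Condition \eqref{eq:fig} is much weaker, because the vertex $a$ is confined to
the surface. This family of cones is far from generic. Each of its members
cuts the surface in a singular curve, and several tangencies may appear at once
and cancel one another in $V$. We know of no earlier result that excludes
algebraic figures of equilibrium of arbitrary degree. Here we answer the
question for nonsingular surfaces in general position at infinity. Surfaces that
are singular over $\C$, or special at infinity, are not covered; see
Section~\ref{sec:end}.

\section{Main results and outline}

\subsection*{Main result}

Throughout, $x\cdot y=\sum x_jy_j$ is the complex bilinear form on $\C^3$, and
$x\neq0$ is {\bf isotropic} if $x\cdot x=0$. The isotropic directions form the
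{\bf absolute conic} $\abs$ in the plane at infinity. Let $P$ be a real
polynomial of degree $d$ in three variables with leading form $P_d$. Let
$X\subset\C^3$ be its zero set, $\Xb\subset\PP^3$ the closure of $X$, and
$C=\{P_d=0\}$ the curve at infinity.

\begin{defn}[general position]\label{def:gp}
We say that $P$ is in {\bf general position} if $\nabla P$ has no zero on $X$,
and $C$ is a nonsingular curve meeting $\abs$ in $2d$ distinct points.
\end{defn}

The second condition involves only $P_d$. Together the two conditions imply that $\Xb$ is
nonsingular, irreducible, and transverse to the plane at infinity.

\begin{thm}[main theorem]\label{th:main}
Let $P$ be in general position with $d\geq3$. Let $\Omega$ be a nonempty bounded
open set, equal to the interior of its closure, whose boundary $S$ lies in $X$.
Then there is a component of $S$ on which $V(a)$ is not a rational function of
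$a$ and $|\nabla P(a)|$.
\end{thm}

\subsection*{Motivation}

The mean curvature $H$ of each component of $S$ is a rational function of $a$
and $|\nabla P(a)|$. The theorem therefore applies to several free boundary
problems at once.

\begin{cor}\label{cor:fig}
Let $\Omega$ be bounded by a surface in general position. Suppose that
$V+\kappa H+U$ is locally constant on $S$, for a constant $\kappa$ and a rational
function $U$. Then $\Omega$ is an ellipsoid. In particular this holds for every
figure of equilibrium bounded by a surface in general position.
\end{cor}

\begin{proof}
Theorem~\ref{th:main} gives $d\leq2$, and a quadric that bounds a bounded domain
is an ellipsoid.
\end{proof}

\begin{example}
The curve $x_1^4+x_2^4+x_3^4=0$ is nonsingular and meets $\abs$ in eight distinct
points. Hence no nonsingular surface $x_1^4+x_2^4+x_3^4=g(x)$ with $\deg g\leq3$
bounds a figure of equilibrium, whatever the angular velocity and surface tension.
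\end{example}

\subsection*{Heuristic argument}

For $a\in S$, the derivatives of $V$ are integrals over a real cycle $\gamma$ on
the double cover $y^2=(x-a)\cdot(x-a)$ of $X$. Move $a$ in $X$ until the cone with
vertex $a$ touches $X$ at another point. If $V|_S$ is rational then it does not
ramify there, so $\gamma$ should be orthogonal to a vanishing cycle.

When $d\geq3$ the double cover carries anti-invariant holomorphic $2$-forms.
Their integrals over $\gamma$ are single layer potentials on $S$. We would like
to conclude that one of these potentials vanishes on $S$, which is impossible
because Newtonian energy is positive. Two things must be checked. The density
of the layer must be independent of $a$, and simultaneous tangencies must be
accounted for.

\subsection*{Outline of actual proof}

\begin{enumerate}[1.]
\item Construct the double covers and the real cycle
(Section~\ref{sec:prelim}).
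\item Show that the continuations of the real cycle detect every class in the
local system generated by the holomorphic forms (Section~\ref{sec:hodge}).
\item Find a curve of vertices $a\in X$ whose cones touch $X$, and locate all the
points of tangency (Section~\ref{sec:lines}).
\item Obtain a contradiction whenever a holomorphic form matches the integrand of
$dV$ at those points (Section~\ref{sec:local}).
\item Find such a form. This is an interpolation when $d\geq4$, and uses the
lines on a cubic surface when $d=3$ (Section~\ref{sec:proof}).
\end{enumerate}

\section{Preliminaries: double cover, forms, real cycle}\label{sec:prelim}

From now on $P$ and $\Omega$ are as in Theorem~\ref{th:main}. Thus $S$ is a union
of compact components of $X\cap\R^3$. We use two standard facts about a
nonsingular surface of degree $d\geq3$ in $\PP^3$: it contains finitely many
lines, and its Gauss map is finite. By the second fact, every plane section of
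$\Xb$ is reduced.

Call $x\in X$ {\bf characteristic} if $\nabla P(x)$ is isotropic. No point of $S$
is characteristic, so the set $D$ of characteristic points has dimension at most
one. For $x\in D$, the {\bf characteristic line} $\ell_x=x+\C\nabla P(x)$ is
tangent to $X$ at $x$. Put
\[
I=\{(x,a)\in D\times X:\ a\in\ell_x,\ a\neq x\}.
\]
The line $\ell_x$ determines the tangent plane at $x$, so $\ell_x\subset X$ for
only finitely many $x$. Hence $\dim I\leq1$.

For $a\in X$ let $q_a(x)=(x-a)\cdot(x-a)$, and let $B_a$ be the intersection of
$\Xb$ with the projective quadric $q_a=0$. By general position, $B_a$ is smooth at
infinity and transverse to $C$. Its singular points are $a$ and the points $x$
with $(x,a)\in I$. The point $a$ is a node if $a\notin D$. Let $\Xo$ be the
complement in $X$ of $D$ and of the closure of the second projection of $I$. This
is a connected Zariski open set, and $S\cap\Xo$ is dense in $S$.

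\begin{defn}[double cover]
For $a\in\Xo$, let $Y_a$ be the double cover $y^2=q_a(x)$ of $\Xb$ branched along
$B_a$, blown up at its node. Let $Y_a'$ be the part lying over $X$. Let
$\HH_a\subset H^2(Y_a,\C)$ be the part on which $y\mapsto-y$ acts by $-1$.
\end{defn}

The $Y_a$ form a smooth projective family, and the curves $Y_a\setminus Y_a'$ are
smooth. Thus the groups $H_2(Y_a')$ form a local system on $\Xo$, and $\HH$ is a
polarized variation of Hodge structure of weight two.

Let $\varpi$ be the $2$-form on $X$ defined by
$dP\wedge\varpi=dx_1\wedge dx_2\wedge dx_3$. For a polynomial $A$, the form
\[
\omega_A=\frac{A\,\varpi}{y}
\]
is holomorphic on $Y_a'$, because a node is a canonical singularity. Let $\pol$ be
the space of polynomials of degree at most $d-3$. The anti-invariant holomorphic
$2$-forms on $Y_a$ correspond to sections of $K_{\Xb}(1)=\mathcal O(d-3)$.
Therefore $A\mapsto\omega_A$ is an isomorphism
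\begin{equation}\label{eq:F2}
\pol\longrightarrow F^2\HH_a .
\end{equation}

Orient $S$ as the boundary of $\Omega$. For $a\in S\cap\Xo$, let $\gamma_a$ be the
closure in $Y_a'$ of the graph of $y=|x-a|$ over $S\setminus\{a\}$, minus that of
the graph of $y=-|x-a|$. Near $a$ there are real coordinates on $S$ with
$q_a=u_1^2+u_2^2$. The real blow-up has coordinates $(y,\theta)$, where
$u_1+iu_2=ye^{i\theta}$ and $du_1\wedge du_2=y\,dy\wedge d\theta$. The orientations
of the two halves therefore agree along $y=0$, and $\gamma_a$ is a cycle. It
depends continuously on $a$, and
\begin{equation}\label{eq:layer}
\int_{\gamma_a}\omega_A=2\int_S\frac{A\,\varpi}{|x-a|}.
\end{equation}
On $S$ we have $(v\cdot\nabla P)\varpi=(v\cdot n)\,dS$, where $n$ is the outer
normal. By the divergence theorem,
\begin{equation}\label{eq:dV}
\partial_vV(a)=-\frac12\int_{\gamma_a}\omega_{v\cdot\nabla P}.
\end{equation}

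For $a\in\Xo$, let $\Gamma_a\subset H_2(Y_a')$ consist of all classes obtained by
transporting the cycles $\gamma_b$, $b\in S\cap\Xo$, to $a$ along paths in $\Xo$. We
prove the theorem by refuting the following statement.
\begin{quote}
(R)\quad On each component of $S$, $V$ is a rational function of $a$ and
$|\nabla P(a)|$.
\end{quote}

\begin{lem}\label{lem:single}
Assume {\rm(R)}, and let $N$ be a small ball in $X\setminus D$. For every
$\gamma\in\Gamma$, the holomorphic $1$-form
$v\mapsto\int_\gamma\omega_{v\cdot\nabla P}$, $v\in T_aX$, is single valued on
$N\cap\Xo$.
\end{lem}

\begin{proof}
The surface $S$ is totally real of maximal dimension in $X$. By \eqref{eq:dV} and
the identity theorem, near $b\in S\cap\Xo$ the form belonging to $\gamma_b$ is the
differential of a rational function of $a$ and $(\nabla P\cdot\nabla P)^{1/2}$.
This identity persists under analytic continuation, and both branches of the
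square root are single valued on $N$.
\end{proof}

\section{Classes detected by the real cycle}\label{sec:hodge}

This section does not use (R). Let $\HH^+$ be the smallest flat subbundle of
$\HH$ containing $F^2\HH$. Let $\KK$ be the flat subbundle of classes that vanish
on all of $\Gamma$.

\begin{lem}\label{lem:plus}
Every nonzero flat subbundle $\LL\subset\HH^+$ is a complex subvariation of Hodge
structure, and $F^2\LL\neq0$.
\end{lem}

\begin{proof}
By Deligne's theorem \cite[Proposition~1.13]{De}, there is an isomorphism of
complex variations $\HH=\bigoplus_i\mathbb S_i\otimes W_i$. Here the $\mathbb S_i$
are pairwise nonisomorphic irreducible local systems, each carrying a complex
variation that is unique up to a shift of the Hodge index, and the $W_i$ are
constant graded vector spaces. Choose the shifts so that the largest Hodge index
of each $\mathbb S_i$ is $2$. Then $W_i$ lies in degrees at most zero, and
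$F^2\HH=\bigoplus F^2\mathbb S_i\otimes W_i^0$. It follows that
$\HH^+=\bigoplus\mathbb S_i\otimes W_i^0$. Any flat subbundle of $\HH^+$ has the
form $\bigoplus\mathbb S_i\otimes W_i'$ with $W_i'\subset W_i^0$, which gives both
claims.
\end{proof}

The function $q_a(x)$ extends to a section of $\mathcal O(2,2)$ on $\Xb\times\Xb$.
In homogeneous coordinates it is
\[
\QQ=a_0^2\,x\cdot x-2a_0x_0\,a\cdot x+x_0^2\,a\cdot a .
\]
We measure sections and volumes with the Fubini--Study metric.

\begin{lem}\label{lem:J}
The function $J(a)=\int_{\Xb}|\QQ(x,a)|^{-1}\,d\mathrm{vol}(x)$ is locally
integrable on $\Xb\setminus\abs$.
\end{lem}

\begin{proof}
We first check that $\QQ$ has multiplicity at most two at every zero $(x,a)$ with
$a\notin\abs$. If $x$ and $a$ are both finite, the mixed second derivative is
$-2$ times the dot product on $T_xX\times T_aX$. This is nonzero, since two planes
in $\C^3$ cannot be orthogonal. If exactly one of $x,a$ is at infinity, the
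multiplicity is one because $C$ is transverse to $\abs$. If both are at infinity,
then $x_0$ and $a_0$ belong to a system of local coordinates, and the coefficient
of $x_0^2$ is nonzero.

The divisor of $\QQ$ is reduced. Indeed, it contains $\Xb\times\{a\}$ for only
finitely many $a$, and $B_a$ is reduced for $a\in\Xo$. By Weierstrass preparation,
$\QQ$ is therefore locally a unit times either $u$ or $u^2+g(z)$, where $(u,z)$ are
coordinates and $g\not\equiv0$. The integral of $|u^2+g|^{-1}$ over a disk in the
$u$-plane is $O(1+|\log|g||)$, which is locally integrable in $z$. Fubini's
theorem finishes the proof.
\end{proof}

\begin{lem}[constant densities]\label{lem:const}
If $\LL\subset\HH$ is a complex subvariation, then the subspace of $\pol$
corresponding to $F^2\LL_a$ under \eqref{eq:F2} is independent of $a$.
\end{lem}

\begin{proof}
The orthogonal complement of $\LL$ for the flat Hermitian form
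$\int\eta\wedge\overline{\eta'}$ is a complementary subvariation. The projection
onto $\LL$ is thus flat and preserves $F^2$. It defines a holomorphic map
$\pi:\Xo\to\operatorname{End}\pol$, and $\pi(a)$ is an orthogonal projection for the
norm
\[
\|A\|_a^2=(1+|a|^2)\int_X\frac{|A|^2\,\varpi\wedge\overline\varpi}{|q_a|}.
\]
The form $A\varpi$ has at most a simple pole along $C$, and
$|q_a(x)|=(1+|x|^2)(1+|a|^2)|\QQ(x,a)|$. Fix any norm $\|\cdot\|$ on $\pol$. Since
$|\QQ|$ is bounded, there are constants $c,c'>0$ such that
\[
c\|A\|^2\leq\|A\|_a^2\leq c'J(a)\|A\|^2 .
\]
Hence $\|\pi(a)\|^2\leq(c'/c)J(a)$. By Lemma~\ref{lem:J}, the entries of $\pi$ are
locally square integrable on $\Xb\setminus\abs$, so they extend holomorphically to
that set. By Hartogs' theorem they extend across the finite set $\Xb\cap\abs$ as
well. They are then constant.
\end{proof}

\begin{thm}\label{th:detect}
$\HH^+\cap\KK=0$.
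\end{thm}

\begin{proof}
Otherwise Lemmas~\ref{lem:plus} and~\ref{lem:const} give a nonzero $A\in\pol$ with
$\omega_A\in\KK_a$ for all $a$. By \eqref{eq:layer}, the potential of the smooth
complex measure $\mu=A\varpi|_S$ vanishes on $S\cap\Xo$, and by continuity on $S$.
Therefore
\[
\iint\frac{d\mu(x)\,d\overline\mu(a)}{|x-a|}=0 .
\]
The kernel $1/|x|$ has positive Fourier transform, so $\mu=0$. Then $A$ vanishes
on $S$ and hence on the irreducible surface $X$. This is impossible because
$\deg A<d$.
\end{proof}

\section{Characteristic lines}\label{sec:lines}

\begin{defn}[tangency curve]
A {\bf tangency curve} is an irreducible curve $Z\subset X$, not contained in $D$,
that lies in the closure of the second projection of $I$. For $a\in Z$, the points
$x$ with $(x,a)\in I$ are the {\bf contact points} of $a$.
\end{defn}

Since $\dim I\leq1$, a generic $a\in Z$ has finitely many contact points
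$x^1,\dots,x^m$, with $m\geq1$, and they move holomorphically with $a$. Here and
below, generic means outside a finite subset of $Z$.

\begin{lem}\label{lem:two}
For generic $a\in Z$, each $x^j-a$ is orthogonal to $T_aZ$. In particular the
contact points lie on at most two lines through $a$. If $Z$ is not an isotropic
line, each of these lines carries at most $(d-1)/2$ contact points.
\end{lem}

\begin{proof}
Differentiate $(x^j-a)\cdot(x^j-a)=0$ along $Z$. The vector $x^j-a$ is normal to
$X$ at $x^j$, so $(x^j-a)\cdot da=0$. The plane $(T_aZ)^\perp$ contains at most two
isotropic directions. If $Z$ is not an isotropic line, a generic $a$ lies on no
isotropic line contained in $X$. Each of the lines in question then meets $\Xb$
with total multiplicity $d$. The point $a$ contributes at least one, and each
contact point contributes at least two.
\end{proof}

We look for tangency curves near a point $\xi\in C\cap\abs$, and also write $\xi$
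for a vector representing it. The vector $\nabla P_d(\xi)$ is orthogonal to $\xi$,
and by transversality it is not proportional to $\xi$. It is therefore not
isotropic, and no point of $X$ near $\xi$ is characteristic.

Let $\overline D\subset\Xb$ be the zero set of the homogenization of
$\nabla P\cdot\nabla P$. Since $\Xb$ is transverse to the plane at infinity, the
direction of $\nabla P$ defines a morphism $\sigma:\overline D\to\abs$. The curve
$\overline D$ does not contain $\xi$, so it does not contain the irreducible curve
$C$, and it is the closure of $D$. The map $\sigma$ is nonconstant on each
component. Otherwise the tangent plane would be constant along that component.

Let $\Lambda=\{\xi\cdot x=0\}$ be the tangent line to $\abs$ at $\xi$. It meets $C$
transversely at $\xi$. Consider the pencil of planes through $\Lambda$, and let
\[
C_t=\Xb\cap\{\xi\cdot x=t\},\qquad C_\infty=C .
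\]
The singular points of these curves form the finite set $\sigma^{-1}(\xi)$. Let
$\mu_t$ be the total Milnor number of $C_t$, so that its Euler characteristic is
$e(C_t)=3d-d^2+\mu_t$. Let $k$ be the number of points of $\Lambda\cap C$. The total
space of the pencil has Euler characteristic $e(\Xb)+k$, where
$e(\Xb)=d^3-4d^2+6d$. Computing it fiberwise gives
\begin{equation}\label{eq:euler}
\sum_t\mu_t=d(d-1)^2-d+k .
\end{equation}

Call a branch of $\overline D$ centered at a point of $\sigma^{-1}(\xi)$ {\bf
escaping} if, as $x$ tends to the center along the branch, $\ell_x$ meets $X$ in a
point $a$ that tends to $\xi$. These points $a$ trace a tangency curve $Z$. It is
not an isotropic line, for in that case Lemma~\ref{lem:two} would make $\sigma$
constant on the branch.

\begin{lem}\label{lem:limit}
Take a branch of $\overline D$ centered at a singular point of $C_t$. Either it is
escaping, or the lines $\ell_x$ converge along it to a line through $\xi$ contained
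in $C_t$.
\end{lem}

\begin{proof}
The limit line passes through $\xi$ and lies in the plane of $C_t$. If it is not
contained in $\Xb$, then $\ell_x$ meets $\Xb$ in a point tending to $\xi$. This
point is finite, because the point at infinity of $\ell_x$ is $\sigma(x)$, which
lies on $\abs\setminus C$.
\end{proof}

\begin{pr}\label{pr:exist}
There is an escaping branch. Consequently there is a tangency curve that is not
an isotropic line.
\end{pr}

\begin{proof}
Suppose there is no escaping branch. By Lemma~\ref{lem:limit}, every singular
$C_t$ contains a line through $\xi$. These lines are distinct and lie in the
tangent plane section of $\Xb$ at $\xi$, so there are at most $d$ singular curves
$C_t$. By \eqref{eq:euler}, one of them has $\mu_t\geq(d-1)^2$, that is,
$e(C_t)\geq d+1$. A plane curve with $r$ components has Euler characteristic
$1-b_1+r$. Hence $r=d$ and $b_1=0$, so $C_t$ consists of $d$ concurrent lines.

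The common point of these lines is not $\xi$, which is a smooth point of $C_t$. It
lies on a line through $\xi$ other than $\Lambda$, so it is finite. Take it as the
origin of coordinates $(u,z,v)$ in which the quadratic form is $2uv+z^2$ and $\xi$
is the unit vector of the $v$-axis. Then
\[
P=u\,U(u,z,v)+z\,G(z,v),\qquad U(0)\neq0,\quad G(0,1)\neq0,
\]
with $G$ homogeneous of degree $d-1$. Put $\rho=|z|+|v|$. On $X$ near the origin,
$u=O(\rho^d)$ and
\[
\nabla P\cdot\nabla P=2P_uP_v+P_z^2=2U(0)\,z\,G_v+O(\rho^d).
\]
The form $G_v$ has positive degree and is not divisible by $z$. Hence $D$ has a
branch through the origin on which $|z|$ is comparable to $\rho$. On this branch
the vector $\xi_x=\nabla P(x)/P_u(x)$ equals $\xi+O(\rho^2)$. Therefore
\[
z^{-1}P(x+s\xi_x)\longrightarrow G(0,1)\,s^{d-1}
\]
coefficientwise in $s$. The left side has degree exactly $d$, because
$\sigma(x)\notin C$. One of its roots must tend to infinity, so the branch is
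escaping, a contradiction.
\end{proof}

For cubics we need more precise information.

\begin{pr}\label{pr:cubic}
If $d=3$, then for some $\xi\in C\cap\abs$ and some $t$ the curve $C_t$ has exactly
one singular point, and that point is finite.
\end{pr}

\begin{proof}
Suppose not, and fix $\xi$. A singular $C_t$ that is smooth along $\Lambda$ is then
either a line and a conic crossing twice, with $\mu_t=2$, or a triangle, with
$\mu_t=3$. Any plane section has total Milnor number at most $4$. At most three
lines of $\Xb$ pass through a given point $p$, and they lie in the tangent plane
$T_p$.

Since $\Lambda$ is transverse to $C$ at $\xi$, we have $k\geq2$. Suppose $k=2$, so
that $\Lambda$ is tangent to $C$ at a point $p$, and $T_p$ belongs to the pencil.
Every line in any other member of the pencil passes through $\xi$, so each such
member contains at most one line. This gives $\sum\mu_t\leq4+3\cdot2=10$, whereas
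\eqref{eq:euler} gives $11$.

So $\Lambda\cap C=\{p_1,p_2,p_3\}$. Let $n_2$ and $n_3$ count the singular members of
the two types. Then $2n_2+3n_3=12$, and exactly $n_2+3n_3$ lines of $\Xb$ pass
through the points $p_i$. If lines through two different $p_i$ meet, they belong to
one of the triangles. Each triangle has one side through each $p_i$.

If three lines passed through $p_1$, they would form the section $\Xb\cap T_{p_1}$,
and every line through $p_2$ or $p_3$ would meet one of them. This would give
$n_2+3n_3\leq3+2n_3$, which contradicts $2n_2+3n_3=12$. So at most two lines pass
through each $p_i$. This forces $n_2=6$ and $n_3=0$. There are exactly two lines
through each $p_i$, and lines through different $p_i$ are disjoint.

Let $L$ be the third line of $\Xb\cap T_{p_1}$. It contains no $p_i$. It meets both
lines through $p_2$, because they meet $T_{p_1}$ and miss the lines through $p_1$.
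Hence $L\subset T_{p_2}$, and likewise $L\subset T_{p_3}$. The tangents to $C$ at
$p_1,p_2,p_3$ thus all pass through the point $o=L\cap C$. In the group law of $C$
with a flex as origin, $2p_i+o=0$ and $p_1+p_2+p_3=0$. So $3o=0$. In other words,
$o$ is a flex and $\Lambda$ is its harmonic polar.

The six choices of $\xi$ now give six flexes whose harmonic polars are tangent to
$\abs$. Among any six of the nine flexes, three are collinear, and the harmonic
polars of three collinear flexes are concurrent. Both facts are classical and can
be read from the Hesse normal form. But three tangents to a nonsingular conic are
never concurrent.
\end{proof}

\section{Local homology near the contact points}\label{sec:local}

We use the following known description of periods near an isolated critical
point.

\begin{pr}[minimal exponent]\label{pr:saito}
Let $\tau:(\C^3,0)\to(\C,0)$ have an isolated critical point, and let $\mu$ be a
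nowhere vanishing holomorphic $3$-form. For a holomorphic germ $g$ and a class
$\delta$ in the second homology of the Milnor fiber, the period
$\int_\delta g\mu/d\tau$ has a convergent expansion in terms
$\tau^\beta\log^n\tau$ with $\beta$ rational. There is a least exponent $\alpha$
that occurs as $g$ and $\delta$ vary. The terms with exponent $\alpha$ depend on $g$
only through $g(0)$.
\end{pr}

For the expansion and the existence of $\alpha$, see \cite{Ma} and
\cite[Part~III]{AGV}. The last assertion says that the least spectral number has
multiplicity one, the next step of the $V$-filtration on the Jacobian ring being
the maximal ideal; see \cite[Remark~3.11]{Sa} and \cite{JKSY}. It follows that if
$g(0)\neq0$, the exponent $\alpha$ does occur for some $\delta$.

Let $Z$ be a tangency curve and $a_*\in Z$ a generic point, with contact points
$x^1,\dots,x^m$. Let $\tau\mapsto a(\tau)$ parametrize a small disk in an algebraic
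curve in $X$, transverse to $Z$ at $a(0)=a_*$ and otherwise contained in $\Xo$. Put
$v(\tau)=a'(\tau)$ and
\[
c_j=v(0)\cdot\nabla P(x^j).
\]
Each $c_j$ is nonzero. Otherwise, by Lemma~\ref{lem:two}, the isotropic vector
$\nabla P(x^j)$ would be normal to $X$ at $a_*$, whereas $a_*\notin D$.

Form the family of double covers $y^2=q_{a(\tau)}(x)$ over the whole disk, and blow
up the curve of nodes $x=a(\tau)$. Call the result $\mathcal Y$. Since $c_j\neq0$,
the derivative of $q_{a(\tau)}(x^j)$ at $\tau=0$ is nonzero. Hence $\mathcal Y$ is
nonsingular. The projective map $\tau$ on $\mathcal Y$ has one isolated critical
point over each $x^j$, and no others. Near these points the form
$\mu=d\tau\wedge\varpi/y$ is holomorphic and nowhere zero, and
$\omega_A=A\mu/d\tau$. Let $\alpha_j$ be the minimal exponent at the point over
$x^j$, and let $\alpha=\min_j\alpha_j$.

\begin{thm}\label{th:local}
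Assume {\rm(R)}. Then there is no $A\in\pol$ such that $A(x^j)=c_j$ for all $j$ with
$\alpha_j=\alpha$.
\end{thm}

\begin{proof}
Suppose $A$ is such a polynomial. Fix a fiber $Y$ near $\tau=0$, and let $T$ be the
monodromy around $\tau=0$. By regularity of the Gauss--Manin connection, for
$h\in H_2(Y,\C)$ there is an expansion
\[
\int_h\omega_A=\sum_{\beta,n}s_{\beta,n}(h)\,\tau^\beta\log^n\tau .
\]
Each functional $s_{\beta,n}$ lies in $\HH^+$, because $\omega_A$ is a section of
this flat subbundle.

Let $\gamma\in\Gamma$. The geometric monodromy can be taken to be the identity
outside the Milnor balls. Thus $T\gamma-\gamma=\sum_j\delta_j$ in $H_2(Y')$, with
$\delta_j$ in the Milnor fiber at $x^j$. By Lemma~\ref{lem:single},
\begin{equation}\label{eq:var}
\sum_j\int_{\delta_j}\omega_{v(\tau)\cdot\nabla P}=0 .
\end{equation}
By Proposition~\ref{pr:saito}, replacing $v(\tau)\cdot\nabla P$ by $A$ does not
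change the terms of exponent $\alpha$ in this sum. Hence $s_{\alpha,n}\circ(T-1)$
vanishes on $\Gamma$. It also lies in $\HH^+$, so it is zero by
Theorem~\ref{th:detect}.

The classes $s_{\alpha,n}$ are therefore invariant under monodromy. By the local
invariant cycle theorem \cite[Corollaire~6.2.9]{BBD}, every invariant class in
$H^2(Y,\C)$ is the restriction of a class on $\mathcal Y$. The Milnor balls are
contractible, so each $s_{\alpha,n}$ vanishes on every Milnor fiber. This
contradicts Proposition~\ref{pr:saito} at any $j$ with $\alpha_j=\alpha$, since
$A(x^j)=c_j\neq0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Assume (R). In each of the two cases below we construct the polynomial forbidden
by Theorem~\ref{th:local}.

\subsection*{Degree at least four}

Proposition~\ref{pr:exist} gives a tangency curve $Z$ that is not an isotropic
line. By Lemma~\ref{lem:two}, the contact points of a generic $a_*\in Z$ lie on at
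most two lines through $a_*$, with at most $\lfloor(d-1)/2\rfloor$ points on each.

Fix a contact point $x^j$. For each other contact point on the same line, take an
affine function vanishing at that point but not at $x^j$. If there is a second
line, take one more affine function vanishing on that line but not at $x^j$. The
product of these functions vanishes at all the contact points except $x^j$. Its
degree is at most $\lfloor(d-1)/2\rfloor\leq d-3$. Thus elements of $\pol$ take
arbitrary values at the contact points, contradicting Theorem~\ref{th:local}.

\subsection*{Degree three}

Now $\pol$ consists of the constants. Choose $\xi$ and $t$ as in
Proposition~\ref{pr:cubic}, and let $x^0\in X$ be the singular point of $C_t$.

Suppose first that $\ell_{x^0}\subset X$. A characteristic point of this line has
normal proportional to $\xi$, so it is a singular point of $C_t$ and equals $x^0$.
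Hence $Z=\ell_{x^0}$ is a tangency curve. By Lemma~\ref{lem:two} its contact points
lie on $Z$, so $x^0$ is the only one. This contradicts Theorem~\ref{th:local}.

Otherwise Lemma~\ref{lem:limit} gives an escaping branch centered at $x^0$. Let $Z$
be the resulting tangency curve. By Lemma~\ref{lem:two} and
Theorem~\ref{th:local}, a generic $a\in Z$ has exactly two contact points
$x^1,x^2$, and
\begin{equation}\label{eq:bad}
\alpha_1=\alpha_2,\qquad c_1\neq c_2 .
\end{equation}
The two points lie on distinct lines through $a$, each transverse to $X$ at $a$. The
ratio $c_1/c_2$ does not depend on the choice of $v$, by Lemma~\ref{lem:two}. We
show that it is locally constant on $Z$, and that it tends to $1$ as $a\to\xi$ along
the escaping branch. This will contradict \eqref{eq:bad}.

\medskip\noindent{\em The ratio is locally constant.}
The Hessian of $q_a|_X$ at $x^j$ is nonzero. If it vanished, differentiating the
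critical point equation along $Z$ would show that $T_aZ$ is normal to $X$ at $x^j$.
Then $\ell_{x^j}$ would be tangent to $X$ at $a$. The double cover therefore has a
singularity of type $A_{r_j}$ over $x^j$, and $r_j$ is constant at generic points
of $Z$.

For this singularity $\alpha_j=1/(r_j+1)$, the Milnor lattice $M_j$ is
nondegenerate and anti-invariant, and the monodromy on $M_j$ has simple
eigenvalues different from $1$ \cite{AGV}. Thus $M_j\otimes\C$ is an orthogonal
summand of $H_2(Y,\C)$, and $T$ is the identity on the complement of
$M_1\oplus M_2$. Let $s_j\in\HH$ be the functional that equals the coefficient of
$\tau^\alpha$ in the periods of $\omega_1$ on $M_j$, and vanishes on $M_j^\perp$. It
spans an eigenline of the monodromy on the dual of $M_j$. The lines $\C s_1$ and
$\C s_2$ are therefore flat as $a$ moves in $Z$.

The coefficient of $\tau^\alpha$ in the expansion of $\omega_1$ is $s_1+s_2$, so
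this class lies in $\HH^+$. The coefficient of $\tau^\alpha$ in \eqref{eq:var} is
$(e^{2\pi i\alpha}-1)(c_1s_1+c_2s_2)(\gamma)$, so $c_1s_1+c_2s_2$ lies in $\KK$. By
Theorem~\ref{th:detect}, $\HH^+$ and $\KK$ meet the plane spanned by $s_1,s_2$
exactly in the lines spanned by these two classes. These lines are flat as well.
Hence the cross ratio of the four lines, which is $c_1/c_2$, is locally constant.

\medskip\noindent{\em The ratio tends to one.}
Let $a\to\xi$ along the escaping branch, with $x^1\to x^0$. Choose a direction
vector $\xi_1$ of $\ell_{x^1}$ tending to $\xi$, and let $\nu$ be a normal to $X$ at
$a$ with $\nu\cdot\nu=1$. The tangent plane to $\Xb$ at $\xi$ is finite and not
isotropic. Hence $\nu$ and $\nu\cdot a$ are bounded, and $\xi_1\cdot\nu\to0$.

Reflection in $T_aX$ preserves the plane $(T_aZ)^\perp$ and exchanges its two
isotropic directions. So $\ell_{x^2}$ has direction
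$\xi_2=\xi_1-2(\xi_1\cdot\nu)\nu$, which tends to $\xi$, and
\[
\xi_2\cdot x^2=\xi_2\cdot a=\xi_1\cdot x^1-2(\xi_1\cdot\nu)(\nu\cdot a)
\longrightarrow t .
\]
The tangent plane at $x^2$ thus tends to the plane of $C_t$. Every limit point of
$x^2$ in $\Xb$ is then a singular point of $C_t$, so $x^2\to x^0$.

Finally, $\nabla P_d(\xi)$ is not proportional to $\xi$, so we may choose
$v\in T_aX$ converging to a vector $v_\infty$ with $v_\infty\cdot\xi\neq0$. Both
$c_1$ and $c_2$ then tend to $v_\infty\cdot\nabla P(x^0)\neq0$, and $c_1/c_2\to1$.
This completes the proof of Theorem~\ref{th:main}. \qed

\section{Concluding remarks}\label{sec:end}

\subsection*{Why ellipsoids escape}

Both halves of the argument fail for $d=2$. The space $\pol$ is zero, so
Theorem~\ref{th:detect} says nothing. Moreover, a characteristic line not
contained in a quadric has no intersection with it beyond the point of tangency.

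\subsection*{Singular surfaces}

General position was used to identify the holomorphic forms, to prove
Lemma~\ref{lem:J}, and to find a tangency curve. For a singular surface, $\pol$ must
be replaced by a space of adjoint polynomials. That space may be too small to
separate the contact points, or may vanish. A surface of revolution of degree at
least three is always singular in $\PP^3$, since nonsingular surfaces of such
degrees have finite projective symmetry groups. The axisymmetric case therefore
lies outside Theorem~\ref{th:main}.

\begin{problem}
Is every figure of equilibrium with algebraic boundary an ellipsoid, with no
assumption on the complex points of the surface?
\end{problem}

\end{document}
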